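\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Subadditivity for log pairs]{A short proof of Takagi's subadditivity formula for log pairs}
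\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\tolerance=9999

\begin{abstract}
We deduce the subadditivity formula of \cite{Ta3} from local vanishing on one log resolution and the self-duality of a Koszul complex. An independent residue computation gives its refinement involving the integral closure of the Jacobian ideal.
\end{abstract}

\maketitle

\section*{Introduction}
Let $(X,\Delta)$ be a log pair over a field $k$ of characteristic zero: $X$ is a normal variety, $\Delta\ge0$ is a $\Q$-divisor, and $K_X+\Delta$ is $\Q$-Cartier. If $\pi\colon Y\to X$ is a log resolution of the pair and of an ideal sheaf $\fa$, with $\fa\sO_Y=\sO_Y(-A)$, then the multiplier ideal with exponent $s>0$ is
\[
\J((X,\Delta);\fa^s)=\pi_*\sO_Y(\lceil K_Y-\pi^*(K_X+\Delta)-sA\rceil).
\]
For a formal product of several ideals one subtracts one term for each factor.

The inclusion $\J(\fa^s\fb^t)\subseteq\J(\fa^s)\J(\fb^t)$ on a smooth variety is due to Demailly, Ein and Lazarsfeld \cite{DEL}. On a $\Q$-Gorenstein variety it holds once the left side is multiplied by the Jacobian ideal $\Jac_X$, by Takagi \cite{Ta1} and Eisenstein \cite{Ei}. Takagi \cite{Ta3} then treated log pairs, and his result is used in \cite{BdFF}. There are related formulas for Mather multiplier ideals \cite{EIM} and for test ideals \cite{Sm}. Our purpose is to simplify the proof of Takagi's theorem, which reads as follows.

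\begin{mainthm}[Theorems \ref{main} and \ref{sharp}]
Let $(X,\Delta)$ be a log pair over $k$. For all ideal sheaves $\fa,\fb\subseteq\sO_X$, real numbers $s,t>0$ and integers $m\ge1$,
\[
\Jac_X\cdot\J\bigl((X,\Delta);\fa^s\fb^t\sO_X(-\lceil m\Delta\rceil)^{1/m}\bigr)
\subseteq\J((X,\Delta);\fa^s)\,\J((X,\Delta);\fb^t).
\]
If $k$ is algebraically closed, $\Jac_X$ may be replaced by its integral closure.
\end{mainthm}

When $m(K_X+\Delta)$ is Cartier, the displayed inclusion is the main theorem of \cite{Ta3}. For large and divisible $m$ it is the asymptotic version \cite[Theorem 2.3]{Ta3}. One of Takagi's two proofs uses tight closure and the comparison of multiplier ideals with test ideals modulo $p$. The other uses a factorizing resolution of the diagonal of $X\times X$ and Eisenstein's comparison of Jacobian ideals \cite[Lemma 6.3]{Ei}. We need none of these.

The proof of the displayed inclusion, in Section 2, rests on one lemma. If two line bundles $L_1,L_2$ on a smooth $d$-dimensional variety $Y$ have no higher cohomology, and $g_1,\dots,g_d$ are regular functions on $Y$, then
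\[
dg_1\wedge\dots\wedge dg_d\cdot H^0(L_1\otimes L_2\otimes\omega_Y^{-1})\subseteq H^0(L_1)\cdot H^0(L_2).
\]
We apply this to the two line bundles that define the multiplier ideals on the right side of the theorem. No restriction theorem is involved, and nothing is blown up on the product. Section 3, which is independent of Section 2, proves the sharper statement \cite[Theorem 3.5]{Ta3}, including the assertion on integral closure. There we lift sections from the diagonal, as in \cite{Ei} and \cite{Ta3}, but an ordinary log resolution and one Poincar\'e residue suffice.

Several of the ideas have earlier sources. The use of the diagonal and the K\"unneth formula comes from \cite{DEL}. Koszul complexes are combined with local vanishing in the usual proof of Skoda's theorem \cite[Section 9.6]{La}. The determinant in our lemma is the one in the classical proof that the K\"ahler different lies in the Noether different, and the factorization we construct is of the kind that defines the derived Noether different of Iyengar and Takahashi; see \cite[Sections 2 and 3]{IT} for both. Treating one Jacobian minor at a time, through a map to affine space, is in the spirit of \cite{LS} and of \cite[Lemma 2.6]{Ta1}.

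\section{Preliminaries on multiplier ideals and Jacobian ideals}
This section fixes notation and translates the Jacobian ideal into an inequality of divisors. Varieties are integral and separated, and resolutions are projective. We use the relative Kawamata--Viehweg theorem in the following form. It passes from $\overline{k}$ to $k$ by flat base change.

\begin{thm}[\textup{\cite[Theorem 1-2-3]{KMM}}]\label{KV}
Let $Z\to S$ be a projective birational morphism from a smooth variety to an affine variety over $k$. Let $D$ be a $\Q$-divisor on $Z$ whose fractional part has simple normal crossing support. If $D-K_Z$ is nef over $S$, then $H^i(Z,\sO_Z(\lceil D\rceil))=0$ for all $i>0$.
\end{thm}

\begin{notation}\label{setup}
The inclusions to be proved are local, and they are trivial if $\fa\fb=0$ or $\dim X=0$. So assume that $\fa,\fb\ne0$ and that $X=\Spec R\subseteq\mathbb{A}^n$ has dimension $d\ge1$. Let $x_1,\dots,x_n$ be the coordinates, and put $\fc_m=\sO_X(-\lceil m\Delta\rceil)$. Fix a log resolution $\pi\colon Y\to X$ of the pair and of $\fa,\fb,\fc_m$, and write
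\[
\fa\sO_Y=\sO_Y(-A),\qquad \fb\sO_Y=\sO_Y(-B),\qquad \fc_m\sO_Y=\sO_Y(-C).
\]
A small increase of $s$ and $t$ changes none of the multiplier ideals involved, so we take $s,t\in\Q$. Put
\[
K_\pi=K_Y-\pi^*(K_X+\Delta),\qquad D_1=K_\pi-sA,\qquad D_2=K_\pi-tB.
\]
Here $K_X$ and $K_Y$ are the divisors of the same nonzero rational $d$-form, and $K_\pi$ does not depend on that form. Finally, let $L_i=\sO_Y(\lceil D_i\rceil)$ and $J_i=H^0(Y,L_i)\subseteq R$, so that
\[
J_1=\J((X,\Delta);\fa^s),\qquad J_2=\J((X,\Delta);\fb^t).
\]
\end{notation}

Recall that $\Jac_X\subseteq R$ is generated by the minors of size $n-d$ of the Jacobian matrix of the equations of $X$. The first half of the next proof is the familiar relation between these minors and canonical forms (cf.\ \cite[Proposition 9.1]{EM}).

\begin{lem}\label{minor}
For each such minor $j\ne0$ in $R$, there is a nonzero form $\eta=dx_{i_1}\wedge\dots\wedge dx_{i_d}$ on $Y$ with
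\[
\dv_Y(\eta/j)\le K_\pi+\tfrac1mC.
\]
\end{lem}

\begin{proof}
After renumbering, $j$ is the Jacobian determinant of equations $f_1,\dots,f_{n-d}$ with respect to $x_{d+1},\dots,x_n$. Put $\eta=dx_1\wedge\dots\wedge dx_d$. As $j\ne0$, the $df_i$ form a basis of the conormal space at the generic point of $X$. Hence
\[
\alpha\longmapsto\frac{\alpha\wedge df_1\wedge\dots\wedge df_{n-d}}{dx_1\wedge\dots\wedge dx_n}
\]
is a well-defined isomorphism $\Omega^d_{k(X)/k}\to k(X)$. It sends $\eta/j$ to $1$ and every $dx_{i_1}\wedge\dots\wedge dx_{i_d}$ into $R$. These forms are therefore $R$-multiples of $\eta/j$. They generate the canonical bundle of the smooth locus, so $\eta/j$ has no zeros there. We may thus choose
\[
K_X=\dv_X(\eta/j)\le0,\qquad K_Y=\dv_Y(\eta/j).
\]
Every nonzero $g\in\fc_m$ now satisfies $\dv_X(g)\ge m\Delta\ge m(K_X+\Delta)$. Pulling back the outer terms and taking the minimum over $g$ gives $C\ge m\pi^*(K_X+\Delta)=m(K_Y-K_\pi)$.
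\end{proof}

\section{A proof using Koszul complexes}
Let $p_1,p_2\colon Y\times Y\to Y$ be the projections, and let $\delta\colon Y\to Y\times Y$ be the diagonal, with ideal sheaf $\sI$. For a function $g$ on $Y$ put $g^\delta=p_2^*g-p_1^*g$. Its class in $\sI/\sI^2=\Omega_Y$ is $dg$.

For $g=(g_1,\dots,g_d)$, let $\sK(g)$ be the Koszul complex of $g_1^\delta,\dots,g_d^\delta$, placed in degrees $-d,\dots,0$. Restriction to the diagonal in degree $0$ is a map of complexes $\varepsilon_g\colon\sK(g)\to\delta_*\sO_Y$. We recall two standard facts about the functor $\DD=R\mathcal{H}om(-,\sO_{Y\times Y})[d]$, ignoring signs that depend only on $d$.
\begin{enumerate}
\item[(a)] The pairings $\bigwedge^i\otimes\bigwedge^{d-i}\to\bigwedge^d$ identify $\DD\sK(g)$ with $\sK(g)$. The sequence need not be regular for this.
\item[(b)] There is a canonical isomorphism $\DD\delta_*\sO_Y\cong\delta_*\omega_Y^{-1}$ \cite[III, Proposition 7.2]{Ha}. If $y=(y_1,\dots,y_d)$ are local \'etale coordinates, then $\varepsilon_y$ is a resolution near the diagonal, and $(dy_1\wedge\dots\wedge dy_d)^{-1}$ corresponds to the class of $1$ in $\mathcal{H}^0(\DD\sK(y))=\mathcal{H}^0(\sK(y))$.
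\end{enumerate}

\begin{lem}\label{key}
Let $Y$ be any smooth $d$-dimensional variety, and let $L_1,L_2$ be line bundles with $H^i(Y,L_1)=H^i(Y,L_2)=0$ for all $i>0$. Let $g_1,\dots,g_d\in H^0(Y,\sO_Y)$ and $\eta=dg_1\wedge\dots\wedge dg_d$. Then the image of the multiplication map
\[
H^0(Y,L_1)\otimes_kH^0(Y,L_2)\longrightarrow H^0(Y,L_1\otimes L_2)
\]
contains $\eta\cdot H^0(Y,L_1\otimes L_2\otimes\omega_Y^{-1})$.
\end{lem}

\begin{proof}
By (a) and (b), we can compose $\varepsilon_g$ with its own dual in the derived category of $Y\times Y$:
\begin{equation}\label{factor}
\delta_*\omega_Y^{-1}\xrightarrow{\ \DD\varepsilon_g\ }\sK(g)\xrightarrow{\ \varepsilon_g\ }\delta_*\sO_Y.
\end{equation}
We claim that the composite is multiplication by $\eta$. Its source and target are sheaves, so it is a homomorphism of sheaves and can be computed near a point of the diagonal. Choose \'etale coordinates $y$ there and write $g_i^\delta=\sum_l\varphi_{il}\,y_l^\delta$. Reducing modulo $\sI^2$ shows that $\varphi_{il}$ restricts to $\partial g_i/\partial y_l$ on the diagonal. The exterior powers of $(\varphi_{il})$ form a map of complexes $\Phi\colon\sK(g)\to\sK(y)$ with $\varepsilon_g=\varepsilon_y\Phi$. In degree $-d$ it is $\det(\varphi_{il})$, so $\DD\Phi\colon\sK(y)\to\sK(g)$ is $\det(\varphi_{il})$ in degree $0$. By (b), the composite \eqref{factor} sends $(dy_1\wedge\dots\wedge dy_d)^{-1}$ to $\det(\partial g_i/\partial y_l)$, as claimed.

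Tensor \eqref{factor} with $\sF=p_1^*L_1\otimes p_2^*L_2$ and take hypercohomology. Multiplication by $\eta$ then factors as
\[
H^0(Y,L_1\otimes L_2\otimes\omega_Y^{-1})\to\mathbb{H}^0(Y\times Y,\sK(g)\otimes\sF)\to H^0(Y,L_1\otimes L_2).
\]
The terms of $\sK(g)\otimes\sF$ are direct sums of copies of $\sF$, which has no higher cohomology by the K\"unneth formula. The middle group is therefore computed by the complex of global sections, and is a quotient of its last term
\[
H^0(Y\times Y,\sF)=H^0(Y,L_1)\otimes_kH^0(Y,L_2).
\]
On this term the second arrow is restriction to the diagonal, which is the multiplication map.
\end{proof}

The subadditivity formula now follows by comparing divisors.

\begin{thm}\label{main}
For every log pair $(X,\Delta)$ over $k$, all ideal sheaves $\fa,\fb$, real numbers $s,t>0$ and integers $m\ge1$,
\[
\Jac_X\cdot\J\bigl((X,\Delta);\fa^s\fb^t\fc_m^{1/m}\bigr)\subseteq\J((X,\Delta);\fa^s)\,\J((X,\Delta);\fb^t).
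\]
\end{thm}

\begin{proof}
We use Notation \ref{setup}. Since $\sO_Y(-A)$ and $\sO_Y(-B)$ are globally generated, each $D_i-K_Y$ is nef over $X$. By Theorem \ref{KV}, $L_1$ and $L_2$ have no higher cohomology.

Take $j$ and $\eta$ as in Lemma \ref{minor}, and let $0\ne u\in\J((X,\Delta);\fa^s\fb^t\fc_m^{1/m})$. Then
\[
\dv_Y(ju)-\dv_Y(\eta)+\lceil D_1\rceil+\lceil D_2\rceil\ \ge\ \dv_Y(u)+K_\pi-sA-tB-\tfrac1mC.
\]
The left side is integral and the round-up of the right side is effective, so the left side is effective. This says that $ju\cdot\eta^{-1}$ is a global section of $L_1\otimes L_2\otimes\omega_Y^{-1}$. Lemma \ref{key} gives $ju\in J_1J_2$.
\end{proof}

\section{A proof of the sharper formula using residues}
In this section $k$ is algebraically closed and $r\ge1$ is an integer with $r(K_X+\Delta)$ Cartier. The sharper formula is stated in terms of the following ideal.

\begin{defn}[\textup{\cite[Definition 3.3]{Ta3}}]
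The ideal sheaf $\sI_{r,\Delta}$ is determined by requiring the natural map $(\Omega_X^d)^{\otimes r}\to\sO_X(r(K_X+\Delta))$ to have image $\sI_{r,\Delta}\cdot\sO_X(r(K_X+\Delta))$.
\end{defn}

Keep Notation \ref{setup}, with $\pi$ chosen to be a log resolution of this ideal too, say $\sI_{r,\Delta}\sO_Y=\sO_Y(-F)$. Let $V\subseteq R$ be the $k$-span of $x_1,\dots,x_n$. A local generator of $\sO_X(r(K_X+\Delta))$ is a rational $r$-canonical form whose divisor on $Y$ is $rK_\pi$. Hence the forms $dg_1\wedge\dots\wedge dg_d$ with $g_i\in V$ generate a subsheaf of $\omega_Y$ whose $r$-th power is $\omega_Y^{\otimes r}(-rK_\pi-F)$. An ideal with an invertible power is invertible, so this subsheaf is $\omega_Y(-\hK)$, where
\[
\hK=K_\pi+\tfrac1rF
\]
is an integral divisor, known as the Mather discrepancy (see \cite{EIM}).

Let $\Sigma$ be a reduced simple normal crossing divisor containing the supports of $D_1$ and $D_2$. Blow up the diagonal of $Y\times Y$ and then take a log resolution, to obtain $\mu=(q_1,q_2)\colon W\to Y\times Y$ such that the functions $q_2^*g-q_1^*g$ with $g\in V$ generate an invertible ideal $\sO_W(-G)$, and $G+q_1^*\Sigma+q_2^*\Sigma$ has simple normal crossing support. Let $E\subseteq W$ be the strict transform of the divisor lying over the diagonal in the first blow-up. Then $q_1$ and $q_2$ restrict to the same surjection $\rho\colon E\to Y$.

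As $\pi$ is birational, the functions above generate the ideal of the diagonal at its generic point. So $E$ has coefficient $1$ in $G$; in particular it is smooth. Its coefficient in $K_{W/Y\times Y}$ is $d-1$. Therefore $E$ is not a component of
\[
\Gamma=K_{W/Y\times Y}-d\cdot G+E,
\]
and $\Gamma\le K_{W/Y\times Y}$. This is the twist that occurs in the definition of adjoint ideals along subvarieties \cite{Ta2}.

\begin{lem}\label{residue}
Let $T$ be a prime divisor on $E$, and put $v(D)=\ord_T(\rho^*D)$ for $\Q$-divisors $D$ on $Y$. Then the integer $e=\ord_T(\Gamma|_E)+v(\hK)$ satisfies $e\ge0$ and $e+1\ge v(\Sigma)$.
\end{lem}

\begin{proof}
Let $\xi$ be the generic point of $T$. Choose general $g_1,\dots,g_d\in V$, and put $\eta=dg_1\wedge\dots\wedge dg_d$ and $z_i=q_2^*g_i-q_1^*g_i$. Then $\eta$ generates $\omega_Y(-\hK)$ at $\rho(\xi)$, and $z_1$ generates $\sO_W(-G)$ at $\xi$. In particular each $w_i=z_i/z_1$ is regular at $\xi$. Since $q_1^*\eta\wedge q_2^*\eta=q_1^*\eta\wedge dz_1\wedge\dots\wedge dz_d$, we have
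\[
\Theta:=\frac{q_1^*\eta\wedge q_2^*\eta}{z_1^d}
=q_1^*\eta\wedge\frac{dz_1}{z_1}\wedge dw_2\wedge\dots\wedge dw_d.
\]
By the first expression, $\dv(\Theta)+E=\Gamma+q_1^*\hK+q_2^*\hK$ near $\xi$. So the residue of $\Theta$ along $E$ has order $e+v(\hK)$ along $T$. By the second, $\Res_E\Theta=\pm\rho^*\eta\wedge\beta$, where $\beta=(dw_2\wedge\dots\wedge dw_d)|_E$ is regular at $\xi$.

Take \'etale coordinates $y_1,\dots,y_d$ near $\rho(\xi)$ in which $\Sigma$ is given by $y_1\cdots y_l=0$, with $l\ge0$. The form $\eta$ is $dy_1\wedge\dots\wedge dy_d$ times a local equation of $\hK$, so
\[
e=\ord_T\bigl(\rho^*(dy_1\wedge\dots\wedge dy_d)\wedge\beta\bigr)\ge0.
\]
If $\tau$ is a uniformizer of $\sO_{E,\xi}$, each $\rho^*(dy_i/y_i)$ is an integer multiple of $d\tau/\tau$ plus a regular form. A wedge product of such forms has at most a simple pole along $T$. Dividing the last displayed form by $\rho^*(y_1\cdots y_l)$ thus gives $e-v(\Sigma)\ge-1$.
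\end{proof}

\begin{thm}\label{sharp}
For all ideal sheaves $\fa,\fb$ and real numbers $s,t>0$,
\[
\J\bigl((X,\Delta);\fa^s\fb^t\sI_{r,\Delta}^{1/r}\bigr)\subseteq\J((X,\Delta);\fa^s)\,\J((X,\Delta);\fb^t).
\]
The left side contains $\overline{\Jac_X}\cdot\J((X,\Delta);\fa^s\fb^t\fc_m^{1/m})$ for every $m\ge1$, where the bar denotes integral closure.
\end{thm}

\begin{proof}
Let $u\ne0$ belong to the left side, which is $H^0(Y,\sO_Y(\lceil D_1+D_2-\hK\rceil))$. The coefficients of $M=\dv_Y(u)+D_1+D_2-\hK$ exceed $-1$, and they are integers outside $\Sigma$. Hence $M\ge-\lambda\Sigma$ for some rational $0\le\lambda<1$. Put $N=\Gamma+q_1^*D_1+q_2^*D_2$, which does not have $E$ as a component. For every prime divisor $T$ on $E$, Lemma \ref{residue} gives
\[
\ord_T(\rho^*u)+\ord_T(N|_E)=e+v(M)\ge e-\lambda(e+1)>-1.
\]
As $\lceil N\rceil|_E$ is integral and at least $N|_E$, the function $\rho^*u$ is a global section of $\sO_E(\lceil N\rceil|_E)$.

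The divisor
\[
N-E-K_W=q_1^*(D_1-K_Y)+q_2^*(D_2-K_Y)-d\cdot G
\]
is nef over $X\times X$, so $H^1(W,\sO_W(\lceil N\rceil-E))=0$ by Theorem \ref{KV}. Thus $\rho^*u$ extends to a global section of $\sO_W(\lceil N\rceil)$. Since $\Gamma\le K_{W/Y\times Y}$ and the latter is $\mu$-exceptional,
\[
H^0(W,\sO_W(\lceil N\rceil))\subseteq H^0(Y\times Y,L_1\boxtimes L_2)=J_1\otimes_kJ_2.
\]
Write the extension as $\sum a_i\otimes b_i$ with $a_i\in J_1$ and $b_i\in J_2$. Restricting to $E$ gives $u=\sum a_ib_i\in J_1J_2$.

For the last assertion, note that the form $\eta$ of Lemma \ref{minor} has $\dv_Y(\eta)\ge\hK$. That lemma therefore gives $\dv_Y(j)\ge\frac1rF-\frac1mC$ for each nonzero minor $j$. The order along a prime divisor of $Y$ has the same minimum on an ideal of $R$ as on its integral closure, so this inequality holds for all nonzero $j\in\overline{\Jac_X}$. Multiplication by such a $j$ maps $\sO_Y(\lceil K_\pi-sA-tB-\frac1mC\rceil)$ into $\sO_Y(\lceil K_\pi-sA-tB-\frac1rF\rceil)$, as required.
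\end{proof}

\begin{rem}
Lemma \ref{key} and its proof are valid in every characteristic. It handles one form $\eta$ at a time, which is why it yields $\Jac_X$ and why we argue differently for $\overline{\Jac_X}$. We do not reprove the formula for test ideals \cite[Proposition 2.2]{Ta3}, an intermediate step in Takagi's first proof, since our arguments depend on resolution of singularities and on Theorem \ref{KV}.
\end{rem}

\begin{thebibliography}{KMM}

\bibitem[BdFF]{BdFF} S.~Boucksom, T.~de Fernex and C.~Favre, \emph{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[DEL]{DEL} J.-P.~Demailly, L.~Ein and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[EIM]{EIM} L.~Ein, S.~Ishii and M.~Musta\c{t}\u{a}, \emph{Multiplier ideals via Mather discrepancy}, arXiv:1107.2192.

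\bibitem[EM]{EM} L.~Ein and M.~Musta\c{t}\u{a}, \emph{Jet schemes and singularities}, Algebraic Geometry (Seattle 2005), Proc. Sympos. Pure Math. \textbf{80}, Part 2, Amer. Math. Soc., 2009, 505--546.

\bibitem[Ei]{Ei} E.~Eisenstein, \emph{Generalizations of the restriction theorem for multiplier ideals}, arXiv:1001.2841.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[IT]{IT} S.~B.~Iyengar and R.~Takahashi, \emph{The Jacobian ideal of a commutative ring and annihilators of cohomology}, arXiv:1610.02599.

\bibitem[KMM]{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic Geometry (Sendai 1985), Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 283--360.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[LS]{LS} J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

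\bibitem[Sm]{Sm} D.~Smolkin, \emph{A new subadditivity formula for test ideals}, arXiv:1805.08739.

\bibitem[Ta1]{Ta1} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[Ta2]{Ta2} S.~Takagi, \emph{Adjoint ideals along closed subvarieties of higher codimension}, J. Reine Angew. Math. \textbf{641} (2010), 145--162.

\bibitem[Ta3]{Ta3} S.~Takagi, \emph{A subadditivity formula for multiplier ideals associated to log pairs}, Proc. Amer. Math. Soc. \textbf{141} (2013), 93--102. Numbering as in arXiv:1103.1179.

\end{thebibliography}

\end{document}
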